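# On pro-$p$ groups of countable rank whose open subgroups have boundedly many relations

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification: Primary 20E18, 12G05; Secondary 12F10, 16K50, 20J06.*

**Abstract.** Let $G$ be a pro-$p$ group satisfying two conditions: (i) $G$ has countably infinite rank; (ii) the numbers of defining relations of the open subgroups of $G$ are bounded. We classify these groups up to isomorphism. We show that $G$ has cohomological dimension at most $2$ and is determined by three invariants: its dualizing module $I$, the image $\Gamma$ of $G$ in ${\rm Aut}(I)$, and a character of $H^2(\Gamma,I)$. Every triple of this kind with $I[p]$ finite occurs. The same method classifies the Galois groups of the maximal $p$-extensions of nonreal $p$-quasilocal fields that contain a primitive $p$-th root of unity and have countably infinitely many $p$-th power classes. Such a group depends only on the image of the cyclotomic character, the $p$-rank of the Brauer group and, for $p=2$, the splitting of the quaternion algebra $(-1,-1)$.

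## Introduction

The subject of this paper is the isomorphism problem for two related classes of infinitely generated pro-$p$ groups. For a pro-$p$ group $G$, let $r(G)$ be the dimension of $H^2(G,\mathbb F_p)$, i.e. the minimal number of defining relations, and let $b(G)$ be the supremum of $r(U)$ over the open subgroups $U$ of $G$. The first class consists of the groups of rank $\aleph_0$ with $b(G)$ finite. The second consists of the groups of rank $\aleph_0$ that occur as Galois groups of maximal $p$-extensions of $p$-quasilocal fields with a primitive $p$-th root of unity. These are the fields over which every cyclic extension of degree $p$ embeds in every central division algebra of index $p$. For both classes and every prime $p$, we give a complete system of invariants and determine which values the invariants take.

Earlier classification results concern free groups and Demushkin groups, for which $b(G)\le 1$. Demushkin groups of finite rank were classified by Demushkin, Serre and Labute (see [Lab2]). They are characterized among one-relator groups by the number of relations of their open subgroups [An; DL], and this characterization extends to infinite rank [BN, Theorem 27]. Labute [Lab1] described Demushkin groups of rank $\aleph_0$ in terms of the dualizing module and the cup-product. Mináč and Ware [MW1; MW2] then determined which of them are Galois groups.

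Chipchakov introduced the wider class of groups of Demushkin type, in which $r(G)$ is arbitrary. He showed that the Galois groups of nonreal $p$-quasilocal fields with a primitive $p$-th root of unity are of this type [Ch1, Lemma 3.8], and that the Brauer group of such a field can have any $p$-rank [Ch2]. In finite rank these Galois groups are free or Demushkin [Ch3, Corollary 5.3]. More generally, finitely generated maximal pro-$p$ Galois groups of fields with a primitive $p$-th root of unity are now described by Pstrągowski's proof of the elementary type conjecture [Ps]. For infinite rank and $r(G)\ge 2$, no classification seems to have been available. We obtain one in rank $\aleph_0$. We do not treat uncountable rank, for which see [BN].

Our isomorphisms are built by a back-and-forth construction, as in Iwasawa's characterization of the free profinite group of countable rank [Iw]. The solutions of the embedding problems that arise are corrected by characters, in the manner of Scholz and Reichardt. The invariants are analogous to the fundamental triples of $3$-dimensional Poincaré complexes [He] and to the data describing absolute Galois groups of local fields [JW]. The use of $\mathbb Z_p$-quotients in Section 2 is familiar from the study of groups of positive deficiency [HS].

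Homomorphisms of profinite groups are assumed continuous and subgroups closed. A *module* is a discrete $p$-primary module. We write $H^i(G)$ for $H^i(G,\mathbb F_p)$, and the *rank* of a pro-$p$ group $G$ is $\dim H^1(G)$. For an abelian group $X$, we put $X^*={\rm Hom}(X,\mathbb Q/\mathbb Z)$, and $X[T]$ is the kernel of an endomorphism $T$ of $X$. Following [Ch1], an infinite pro-$p$ group $G$ is of *Demushkin type* if $\chi\cup H^1(G)=H^2(G)$ for every nonzero $\chi\in H^1(G)$; its *degree* is $r(G)$. Other terminology is that of [Se1] and [NSW].

Section 1 collects cohomological preliminaries. Section 2 shows that an infinitely generated group with finite $b(G)$ has cohomological dimension at most $2$. The main result is Theorem 3.1. Its proof, given in Section 5, rests on an isomorphism criterion established in Section 4. Section 6 applies the same criterion to quasilocal fields, including those with Brauer groups of infinite $p$-rank.

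## 1. Preliminaries on cohomology and dualizing modules

Let $G$ be a pro-$p$ group. We use the following facts freely (cf. [Se1, Ch. I] and, for (iii), [Se2]).

**(1.1)** (i) If $r(G)$ is finite, then $H^2(G,M)$ is finite for each finite module $M$.

(ii) ${\rm cd}(G)\le n$ if and only if $H^{n+1}(G)=0$, and $G$ is free if and only if $r(G)=0$. For a normal subgroup $N$, ${\rm cd}(G)\le{\rm cd}(N)+{\rm cd}(G/N)$.

(iii) If $G$ is torsion-free, then ${\rm cd}(G)={\rm cd}(U)$ for every open subgroup $U$.

Let $\psi\colon G\to\mathbb Z_p$ be an epimorphism with kernel $N$, and let $\chi\in H^1(G)$ be its reduction modulo $p$. Fix $\gamma\in G$ with $\psi(\gamma)=1$, and let $T=\gamma-1$ act on $H^i(N)$. This action is locally nilpotent. The Hochschild–Serre spectral sequence, with its multiplicative structure, gives the following.

**(1.2)** There are exact sequences
$$0\to H^{i-1}(N)/TH^{i-1}(N)\xrightarrow{\ \iota\ }H^i(G)\xrightarrow{\ {\rm res}\ }H^i(N)[T]\to0,$$
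and $\iota({\rm res}\,\xi)=\pm\chi\cup\xi$ for every $\xi\in H^{i-1}(G)$.

The dualizing module is provided by [Se1, Ch. I, 3.5, Propositions 17 and 18].

**(1.3)** Suppose that ${\rm cd}(G)\le2$ and $r(G)$ is finite. Then there exist a $G$-module $I$ and a homomorphism $t\colon H^2(G,I)\to\mathbb Q/\mathbb Z$ such that the map
$${\rm Hom}_G(M,I)\to H^2(G,M)^*,\qquad f\mapsto t\circ f_*,$$
is bijective for every $G$-module $M$. It suffices to have this for finite $M$. The pair $(I,t)$ is unique up to isomorphism, and $I$ is also the dualizing module of each open subgroup $U$. In particular, $r(U)=\dim I[p]^U$.

Next we recall the five-term exact sequence of a group extension (cf. [NSW, Sects. 1.6 and 2.4]).

**(1.4)** Let $\Delta'$ be an extension of a pro-$p$ group $\Delta$ by a finite $\Delta$-module $M$, with class $\omega\in H^2(\Delta,M)$. A homomorphism $\varphi\colon G\to\Delta$ lifts to $\Delta'$ if and only if $\varphi^*\omega=0$. For any $\Delta$-module $A$, the kernel of the inflation $H^2(\Delta,A)\to H^2(\Delta',A)$ is $\{f_*\omega: f\in{\rm Hom}_\Delta(M,A)\}$.

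For a $\Delta$-module $A$, we denote by ${\rm Ext}_\Delta(\mathbb F_p,A)$ the $\mathbb F_p$-vector space of classes of module extensions $0\to A\to P\to\mathbb F_p\to0$. Given a homomorphism $G\to\Delta$, such a class $e$ has a connecting homomorphism $\delta_e\colon H^1(G)\to H^2(G,A)$, which depends additively on $e$. An extension that splits as a sequence of abelian groups is given by a cocycle with values in $A[p]$. This leads to the following statement.

**(1.5)** There is an exact sequence
$$0\to H^1(\Delta,A[p])\to{\rm Ext}_\Delta(\mathbb F_p,A)\to A/pA.$$
If $e$ is the image of $c\in H^1(\Delta,A[p])$, then $\delta_e(\chi)=\pm c\cup\chi$, where $c$ is pulled back to $G$.

**Lemma 1.1.** *In the setting of (1.3), let $e\in{\rm Ext}_G(\mathbb F_p,I)$ satisfy $t\circ\delta_e=0$. Then $e=0$.*

*Proof.* Let $e$ be represented by $0\to I\to P\to\mathbb F_p\to0$. The image of $\delta_e$ is the kernel of $H^2(G,I)\to H^2(G,P)$. Hence $t$ is the restriction of a character of $H^2(G,P)$. By (1.3), this character equals $t\circ f_*$ for some $f\in{\rm Hom}_G(P,I)$. Then $t\circ(f|_I)_*=t$, so $f|_I$ is the identity, again by (1.3). Thus the extension splits. $\square$

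## 2. A necessary condition for boundedness of the number of relations

When $r(G)$ is finite, two useful conditions on a character of $G$ hold on subspaces of finite codimension.

**Lemma 2.1.** *Let $G$ be a pro-$p$ group of infinite rank with $r(G)$ finite. Then there is an epimorphism $\psi\colon G\to\mathbb Z_p$ whose reduction $\chi\in H^1(G)$ satisfies $\chi\cup H^2(G)=0$.*

*Proof.* Put $X=H^1(G,\mathbb Q_p/\mathbb Z_p)$, so that $X[p]=H^1(G)$. The group $X/pX$ embeds in $H^2(G)$, whence $X=F+pX$ for some finite subgroup $F$. If $p^kF=0$, then $D=p^kX$ is divisible and $X=F+D$. Therefore $D[p]$ has finite codimension in $H^1(G)$. Each nonzero element of $D[p]$ is the reduction of an epimorphism $G\to\mathbb Z_p$.

Now take $\xi\in H^2(G)$ and an open subgroup $W$ on which $\xi$ vanishes. Let $M$ be the quotient of $\mathbb F_p[G/W]$ by its submodule of invariants. By Shapiro's lemma, $\xi=\delta(m)$ for some $m\in H^1(G,M)$, where $\delta$ is the connecting homomorphism. Hence $\chi\cup\xi=\pm\delta(\chi\cup m)$ for every $\chi\in H^1(G)$. Since $H^2(G,M)$ is finite, $\chi\cup\xi=0$ on a subspace of finite codimension.

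As $H^2(G)$ is finite and $H^1(G)$ is infinite, some nonzero $\chi\in D[p]$ annihilates $H^2(G)$. $\square$

**Proposition 2.2.** *If $G$ is a pro-$p$ group of infinite rank and $b(G)$ is finite, then ${\rm cd}(G)\le2$.*

*Proof.* Let $S$ be any finite subgroup of $G$. Among the open subgroups containing $S$, choose $U$ with $r(U)$ maximal. Apply Lemma 2.1 to $U$, and let $N$ and $T$ be attached to $\psi$ as in (1.2). Put $X=H^1(N)$, $Y=H^2(N)$ and $U_1=\psi^{-1}(p\mathbb Z_p)$. Then $S\subseteq N\subseteq U_1$. Since $\gamma^p-1$ acts on $X$ and $Y$ as $T^p$, statement (1.2) yields
$$r(U)=\dim X/TX+\dim Y[T],\qquad r(U_1)=\dim X/T^pX+\dim Y[T^p].$$
The inequality $r(U_1)\le r(U)$ forces $Y[T^p]=Y[T]$. As $T$ is locally nilpotent, this means that $TY=0$.

By (1.2), the restriction $H^2(U)\to Y$ is now surjective and $\iota\colon Y\to H^3(U)$ is injective. Their composition sends $\xi$ to $\pm\chi\cup\xi=0$. Hence $Y=0$, i.e. $N$ is free. It follows that $S=\{1\}$ and ${\rm cd}(U)\le2$. Thus $G$ is torsion-free, and (1.1) (iii) completes the proof. $\square$

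Let $I$ be an abelian $p$-group with $I[p]$ finite. Its dual $I^*$ is a finitely generated $\mathbb Z_p$-module, so $I/pI$ is finite. The group ${\rm Aut}(I)$ is profinite in the topology of pointwise convergence. It maps with finite kernel to the automorphism group of the torsion-free quotient of $I^*$, which is some ${\rm GL}_n(\mathbb Z_p)$. Pro-$p$ subgroups of ${\rm GL}_n(\mathbb Z_p)$ are finitely generated (cf. [DDMS, Ch. 5]), so the same is true of pro-$p$ subgroups of ${\rm Aut}(I)$. Together with Proposition 2.2 and (1.3), this gives the following.

**Corollary 2.3.** *Let $G$ be a pro-$p$ group of infinite rank with $b(G)$ finite. Then $G$ has a dualizing module $I$, $\dim I[p]=b(G)$, and the image of $G$ in ${\rm Aut}(I)$ is finitely generated.*

## 3. The main result

By a *triple* we mean a system $(I,\Gamma,\tau)$, where

- $I$ is an abelian $p$-group with $I[p]$ finite,
- $\Gamma$ is a pro-$p$ subgroup of ${\rm Aut}(I)$,
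- $\tau\in H^2(\Gamma,I)^*$.

Two triples are isomorphic if some isomorphism $I\to I'$ carries $\Gamma$ onto $\Gamma'$ and $\tau$ to $\tau'$.

Let $G$ be as in Corollary 2.3, with dualizing pair $(I,t)$, and let $\pi\colon G\to\Gamma$ be the projection on its image in ${\rm Aut}(I)$. We call $(I,\Gamma,t\circ\pi^*)$ *the triple of $G$*. By (1.3), its isomorphism class depends only on that of $G$.

**Theorem 3.1.** *For every prime $p$, the following statements hold.*

(i) *Two pro-$p$ groups $G_1$ and $G_2$ of rank $\aleph_0$ with $b(G_1)$ and $b(G_2)$ finite are isomorphic if and only if their triples are isomorphic.*

(ii) *Every triple $(I,\Gamma,\tau)$ is isomorphic to the triple of a pro-$p$ group $G$ of rank $\aleph_0$ with $b(G)=\dim I[p]$.*

The two parts of the theorem come from two lemmas. The first is used for existence. Fix a triple $(I,\Gamma,\tau)$. A *cover* of it is a pair $(\Delta,\sigma)$, where $\Delta$ is a finitely generated pro-$p$ group with an epimorphism on $\Gamma$ and $\sigma\in H^2(\Delta,I)^*$ restricts to $\tau$ along inflation. An *enlargement* of $(\Delta,\sigma)$ is a cover $(\Delta',\sigma')$ with an epimorphism $\Delta'\to\Delta$ over $\Gamma$ such that $\sigma'\circ{\rm inf}=\sigma$.

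**Lemma 3.2.** *Let $(\Delta,\sigma)$ be a cover and $M$ a finite $\Delta$-module.*

(i) *If $\omega\in H^2(\Delta,M)$ and $\sigma(f_*\omega)=0$ for all $f\in{\rm Hom}_\Delta(M,I)$, then $\omega$ inflates to zero in some enlargement.*

(ii) *If $f\in{\rm Hom}_\Delta(M,I)$ is nonzero, then there are an enlargement $(\Delta',\sigma')$ of strictly greater rank and a class $\omega\in H^2(\Delta',M)$ with $\sigma'(f_*\omega)\ne0$.*

*Proof.* (i) Let $\Delta'$ be the extension of $\Delta$ by $M$ with class $\omega$. Then $\omega$ inflates to zero on $\Delta'$. By (1.4), $\sigma$ vanishes on the kernel of $H^2(\Delta,I)\to H^2(\Delta',I)$. It therefore defines a character of the image, and this extends to $H^2(\Delta',I)$.

(ii) Choose $k$ with $p^kM=0$, and put $Z=\mathbb Z/p^k\mathbb Z$ and $\Delta'=(M\rtimes\Delta)\times Z$. The rank of $\Delta'$ exceeds that of $\Delta$. The coordinate maps $u\colon\Delta'\to M$ and $v\colon\Delta'\to Z$ are $1$-cocycles. Let $\omega$ be the class of $u\cup v$.

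The abelian subgroup $M\times Z$ acts trivially on $I$. The restriction of $f_*\omega$ to it is represented by
$$((m,z),(m',z'))\mapsto z'f(m).$$
This cocycle is not symmetric, so it is not a coboundary. Hence $f_*\omega$ is not inflated from $\Delta$. The inflation $H^2(\Delta,I)\to H^2(\Delta',I)$ is injective, because $\Delta'\to\Delta$ splits. Consequently $\sigma$ has an extension $\sigma'$ with $\sigma'(f_*\omega)\neq0$. $\square$

The second lemma is stated in a form that also applies to fields with Brauer groups of infinite $p$-rank. Fix a finitely generated pro-$p$ group $\Gamma$, a $\Gamma$-module $A$ and an abelian group $\Lambda$. A *marked group* is a system $(G,\pi,t)$ consisting of a pro-$p$ group $G$ of rank $\aleph_0$, an epimorphism $\pi\colon G\to\Gamma$ and a homomorphism $t\colon H^2(G,A)\to\Lambda$. We call it *regular* if it has the following two properties.

**(3.1)** (a) For each nonzero $\omega\in H^2(G)$, there is $f\in{\rm Hom}_G(\mathbb F_p,A)$ with $t(f_*\omega)\ne0$.

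(b) For each finitely generated quotient $\Delta$ of $G$ through which $\pi$ factors, the homomorphism
$$H^1(G)\to{\rm Hom}({\rm Ext}_\Delta(\mathbb F_p,A),\Lambda),\qquad\chi\mapsto\big(e\mapsto t(\delta_e\chi)\big),$$
is surjective and has infinite kernel.

**Lemma 3.3.** *Let $(G_1,\pi_1,t_1)$ and $(G_2,\pi_2,t_2)$ be regular marked groups, for the same $\Gamma$, $A$ and $\Lambda$. If $t_1\pi_1^*=t_2\pi_2^*$ on $H^2(\Gamma,A)$, then there is an isomorphism $\alpha\colon G_1\to G_2$ with $\pi_2\alpha=\pi_1$.*

We postpone the proof to Section 4, and first locate the groups of Demushkin type in the classification.

**Proposition 3.4.** *Let $G$ be a pro-$p$ group of infinite rank with $b(G)$ finite, and let $(I,\Gamma,\tau)$ be its triple.*

(i) *$G$ is of Demushkin type if and only if the cocycle $\chi z\colon g\mapsto\chi(g)z$ has nonzero class in $H^1(G,I[p])$ for all nonzero $\chi\in H^1(G)$ and $z\in I[p]^G$.*

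(ii) *All open subgroups of $G$ are of Demushkin type if and only if $\Gamma$ acts trivially on $I[p]$. In this case they all have degree $b(G)$.*

*Proof.* (i) Regard $z\in I[p]^G$ as a homomorphism $\mathbb F_p\to I$. By (1.3), the characters of $H^2(G)$ are precisely the maps $t\circ z_*$. By (1.5) and Lemma 1.1, $t\circ z_*$ vanishes on $\chi\cup H^1(G)$ if and only if the class of $\chi z$ is zero. This proves (i).

(ii) If the action is trivial, apply (i) and (1.3) to each open subgroup. Otherwise, some open subgroup $U$ acts on $I[p]$ through a group of order $p$, say with generator $s$. Let $\chi\in H^1(U)$ be the corresponding character, with $\chi(s)=1$. There is $x\in I[p]$ such that $z=(s-1)x$ is nonzero and fixed by $s$. Then $\chi z$ is the coboundary of $x$, so $U$ is not of Demushkin type. $\square$

**Remark 3.5.** (i) For $b(G)=1$, Proposition 3.4 shows that $G$ is a Demushkin group. This is the case studied in [Lab1], and there are only countably many triples. For $b(G)=2$ there are already $2^{\aleph_0}$ isomorphism classes. To see this, take $I=(\mathbb Q_p/\mathbb Z_p)^2$, $\tau=0$ and
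$$\Gamma_\lambda=\{{\rm diag}(u,u^\lambda):u\in1+p^2\mathbb Z_p\},\qquad\lambda\in\mathbb Z_p.$$
Comparing eigenvalues, one finds that $\Gamma_\lambda$ and $\Gamma_{\lambda'}$ can be conjugate only if $\lambda'=\lambda$ or $\lambda\lambda'=1$.

(ii) Let $I$ be an $\mathbb F_p$-space with basis $z_1,z_2,x$. Let $\Gamma=\mathbb F_p^2$ fix $z_1$ and $z_2$ and act on $x$ by $(a_1,a_2)x=x+a_1z_1+a_2z_2$. Let $G$ be the group with triple $(I,\Gamma,0)$. The values of a nonzero coboundary $G\to I$ span a plane, whereas those of $\chi z$ lie on a line. By Proposition 3.4 (i), $G$ is of Demushkin type, of degree $2$. However, the kernel of $G\to\Gamma$ has three relations, and some open subgroup is not of Demushkin type. So the inheritance by open subgroups proved for Galois groups in [Ch1, Proposition 4.6 (i)] does not extend to all groups of Demushkin type, contrary to the expectation in [Ch1, Remark 4.7].

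## 4. Liftings along central extensions of degree $p$

This section contains the proof of Lemma 3.3. We first compute how a degree $2$ class changes when a homomorphism is multiplied by a central character.

**Lemma 4.1.** *Let $1\to C\to B\to\Delta\to1$ be a central extension of pro-$p$ groups with $C=\mathbb F_p$, and let $A$ be a $\Delta$-module. Then there is an exact sequence*
$$H^2(\Delta,A)\xrightarrow{\ {\rm inf}\ }H^2(B,A)\xrightarrow{\ e\ }{\rm Ext}_\Delta(\mathbb F_p,A)$$
*with the following property. For every pro-$p$ group $G$, every homomorphism $\varphi\colon G\to B$, every $\chi\in H^1(G)={\rm Hom}(G,C)$ and every $\xi\in H^2(B,A)$,*
$$(\chi\varphi)^*\xi=\varphi^*\xi+\delta_{e(\xi)}(\chi).$$
*Here $\chi\varphi$ is the homomorphism $g\mapsto\chi(g)\varphi(g)$.*

*Proof.* A continuous cocycle representing $\xi$ defines an extension $1\to A\to\widetilde B\to B\to1$ of topological groups, with $A$ discrete and with a continuous set-theoretic section. Let $P$ be the preimage of $C$ in $\widetilde B$. Since $A$ is central in $P$ and $P/A$ is cyclic, $P$ is abelian. Conjugation makes it a discrete module over $\widetilde B/P=\Delta$. Define $e(\xi)$ to be the class of $0\to A\to P\to C\to0$. The construction respects Baer sums, so $e$ is a homomorphism.

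If $\xi$ is inflated from $\Delta$, then $\widetilde B$ is a fibre product over $\Delta$, and $P=A\oplus C$ as a module. Conversely, suppose that $P=A\oplus C'$ for a submodule $C'$. Then $C'$ is normal in $\widetilde B$, and $\widetilde B/C'$ is an extension of $\Delta$ by $A$ whose pull-back to $B$ is $\widetilde B$. This proves exactness.

Choose continuous maps $s\colon G\to\widetilde B$ and $u\colon G\to P$ lifting $\varphi$ and $\chi$. The class $\varphi^*\xi$ is represented by $a(g,h)=s(g)s(h)s(gh)^{-1}$. The map $s'(g)=u(g)s(g)$ lifts $\chi\varphi$. Writing $P$ additively, we have
$$s'(g)s'(h)s'(gh)^{-1}=a(g,h)+\big(g\,u(h)-u(gh)+u(g)\big).$$
The term in brackets represents $\delta_{e(\xi)}(\chi)$. $\square$

Assume now the hypotheses of Lemma 3.3. A *common quotient* is a finitely generated pro-$p$ group $\Delta$ with epimorphisms $\rho\colon\Delta\to\Gamma$ and $\varphi_i\colon G_i\to\Delta$, $i=1,2$, such that
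$$\rho\varphi_i=\pi_i\quad\text{and}\quad t_1\varphi_1^*=t_2\varphi_2^*\ \text{ on }H^2(\Delta,A).$$
By assumption, $\Gamma$ itself is a common quotient.

**Lemma 4.2.** *Let $\Delta$ be a common quotient, and let $K$ be a normal subgroup of $G_1$ of index $p$ in ${\rm Ker}(\varphi_1)$. Put $B=G_1/K$ and let $\varphi_1'\colon G_1\to B$ be the projection. Then $\varphi_2$ lifts to an epimorphism $\varphi_2'\colon G_2\to B$ that makes $B$ a common quotient.*

*Proof.* The group $B$ is a finitely generated central extension of $\Delta$ by a group $C$ of order $p$, which we identify with $\mathbb F_p$. Let $\omega\in H^2(\Delta)$ be its class. We have $\varphi_1^*\omega=0$. Every $f\in{\rm Hom}_{G_2}(\mathbb F_p,A)$ is a homomorphism of $\Delta$-modules, and
$$t_2(f_*\varphi_2^*\omega)=t_2\varphi_2^*(f_*\omega)=t_1\varphi_1^*(f_*\omega)=t_1(f_*\varphi_1^*\omega)=0.$$
By (3.1) (a), $\varphi_2^*\omega=0$. Hence $\varphi_2$ lifts to some homomorphism $\varphi\colon G_2\to B$.

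Consider the difference
$$D=t_1\varphi_1'^*-t_2\varphi^*\colon H^2(B,A)\to\Lambda.$$
It vanishes on the classes inflated from $\Delta$. By Lemma 4.1, it factors through the subspace $e(H^2(B,A))$ of the $\mathbb F_p$-space ${\rm Ext}_\Delta(\mathbb F_p,A)$. Extending linearly, we obtain $D'\colon{\rm Ext}_\Delta(\mathbb F_p,A)\to\Lambda[p]$ with $D=D'\circ e$.

By (3.1) (b), there are infinitely many $\chi\in H^1(G_2)$ such that $t_2(\delta_{e'}\chi)=D'(e')$ for all $e'\in{\rm Ext}_\Delta(\mathbb F_p,A)$. For each of them, Lemma 4.1 gives
$$t_2(\chi\varphi)^*=t_2\varphi^*+D=t_1\varphi_1'^*.$$

It remains to secure surjectivity. The image of a nonsurjective lifting of $\varphi_2$ meets $C$ trivially, so such a lifting is the composition of $\varphi_2$ with a homomorphic section $\Delta\to B$. Two sections differ by an element of ${\rm Hom}(\Delta,C)$, which is finite. Thus only finitely many liftings fail to be surjective. Distinct characters $\chi$ give distinct liftings, so one may take $\varphi_2'=\chi\varphi$ for a suitable $\chi$. $\square$

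*Proof of Lemma 3.3.* Let $\Delta$ be a common quotient and $W$ an open normal subgroup of $G_1$. Since $G_1$ is a pro-$p$ group, ${\rm Ker}(\varphi_1)$ is joined to ${\rm Ker}(\varphi_1)\cap W$ by a finite chain of normal subgroups of $G_1$ with successive indices $p$. Repeated use of Lemma 4.2 yields a common quotient over $\Delta$ whose kernel in $G_1$ lies in $W$. The same holds with $G_1$ and $G_2$ interchanged.

Both groups have countable bases of open normal subgroups. Treating the members of these bases alternately, we obtain a tower of common quotients $\Gamma=\Delta_0\leftarrow\Delta_1\leftarrow\cdots$ whose kernels have trivial intersection in each $G_i$. The induced maps $G_i\to\varprojlim\Delta_n$ are injective. They are surjective by compactness, and they commute with the projections on $\Gamma$. This gives $\alpha$. $\square$

## 5. Proof of Theorem 3.1

We begin with (i), where only sufficiency needs proof. Let $G$ have rank $\aleph_0$ and finite $b(G)$, and let $(I,t)$ and $\pi\colon G\to\Gamma$ be as in Section 3. The group $\Gamma$ is finitely generated by Corollary 2.3. We show that $(G,\pi,t)$ is regular, for $A=I$ and $\Lambda=\mathbb Q/\mathbb Z$.

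Condition (3.1) (a) is the case $M=\mathbb F_p$ of (1.3). Let $\Delta$ be as in (3.1) (b). Both $H^1(\Delta,I[p])$ and $I/pI$ are finite, so ${\rm Ext}_\Delta(\mathbb F_p,I)$ is finite by (1.5). Suppose that $e\in{\rm Ext}_\Delta(\mathbb F_p,I)$ satisfies $t(\delta_e\chi)=0$ for all $\chi\in H^1(G)$. By Lemma 1.1, the extension splits over $G$, and hence over its quotient $\Delta$. Thus the image of $H^1(G)$ in the finite group ${\rm Ext}_\Delta(\mathbb F_p,I)^*$ has trivial annihilator, so it is the whole group. The kernel is infinite because $H^1(G)$ is infinite.

If $G_1$ and $G_2$ have isomorphic triples, we identify the triples and apply Lemma 3.3. This proves (i).

We turn to (ii). For $I=0$, take the free pro-$p$ group of rank $\aleph_0$. Suppose that $I\ne0$. Starting from $(\Delta_0,\sigma_0)=(\Gamma,\tau)$, we construct a sequence of successive enlargements $(\Delta_n,\sigma_n)$. To each $n$ we attach the following requirements, where $M$ runs through the finite $\Delta_n$-modules.

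**(5.1)** (a) Each $\omega\in H^2(\Delta_n,M)$ such that $\sigma_n(f_*\omega)=0$ for all $f\in{\rm Hom}_{\Delta_n}(M,I)$ inflates to zero on some $\Delta_m$.

(b) For each nonzero $f\in{\rm Hom}_{\Delta_n}(M,I)$, there are $m\ge n$ and $\omega\in H^2(\Delta_m,M)$ with $\sigma_m(f_*\omega)\neq0$.

As $\Delta_n$ is finitely generated, there are countably many requirements for each $n$, taking modules up to isomorphism. Passing to an enlargement does not change ${\rm Hom}_{\Delta_n}(M,I)$ or the numbers $\sigma_n(f_*\omega)$. Hence Lemma 3.2 can be applied to a given requirement at any later stage, and a requirement once met remains met. A diagonal enumeration therefore produces a sequence meeting all of them.

Since $I[p]^\Gamma\ne0$, every $n$ contributes a requirement of type (b). So Lemma 3.2 (ii) is applied infinitely often, and the ranks of the $\Delta_n$ tend to infinity.

Put $G=\varprojlim\Delta_n$. This is a pro-$p$ group of rank $\aleph_0$. The $\sigma_n$ define a character $t$ of $H^2(G,I)=\varinjlim H^2(\Delta_n,I)$. Let $M$ be a finite $G$-module. It is a $\Delta_n$-module for large $n$, and (5.1) says that the pairing
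$${\rm Hom}_G(M,I)\times H^2(G,M)\to\mathbb Q/\mathbb Z,\qquad(f,\omega)\mapsto t(f_*\omega),$$
has trivial kernels on both sides. The first group is finite, so the pairing is perfect.

In particular, $H^2(G,-)$ is right exact on finite modules, being dual to ${\rm Hom}_G(-,I)$. Apply this to the projection $\mathbb F_p[G/U]\to\mathbb F_p[G/U]/\mathbb F_p$, where $U$ is an open subgroup. By Shapiro's lemma, the restriction $H^3(G)\to H^3(U)$ is injective. Every class vanishes on some open subgroup, so $H^3(G)=0$ and ${\rm cd}(G)\le2$.

Thus $(I,t)$ is the dualizing pair of $G$, and $b(G)=\dim I[p]$ by (1.3). The image of $G$ in ${\rm Aut}(I)$ is $\Gamma$, and $t$ restricts to $\tau$. Theorem 3.1 is proved. $\square$

## 6. On the Galois groups of quasilocal fields

Let $E$ be a field containing a primitive $p$-th root of unity. Denote by $E(p)$ its maximal $p$-extension, by ${\cal G}_E(p)$ the Galois group of $E(p)/E$, and by $\mu\subset E(p)$ the group of roots of unity of $p$-power order. Let $\theta\colon{\cal G}_E(p)\to\mathbb Z_p^\times$ be the cyclotomic character. We attach three invariants to $E$:

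- $\Gamma(E)$ is the image of $\theta$;
- $d(E)$ is the dimension of ${\rm Br}(E)[p]$ over $\mathbb F_p$;
- $\varepsilon(E)=1$ if $p=2$ and $(-1,-1)_E$ is a division algebra, and $\varepsilon(E)=0$ otherwise.

If $d(E)=0$, then ${\cal G}_E(p)$ is free, so we leave this case aside. Call $E$ *admissible* if it is nonreal and $p$-quasilocal, $d(E)>0$, and $E^\times/E^{\times p}$ is countably infinite.

**Theorem 6.1.** (i) *For admissible fields $E_1$ and $E_2$, the groups ${\cal G}_{E_1}(p)$ and ${\cal G}_{E_2}(p)$ are isomorphic if and only if*
$$\Gamma(E_1)=\Gamma(E_2),\qquad d(E_1)=d(E_2),\qquad\varepsilon(E_1)=\varepsilon(E_2).$$

(ii) *The values taken by $(\Gamma(E),d(E),\varepsilon(E))$ are exactly the systems $(\Gamma,d,\varepsilon)$ in which $\Gamma$ is a pro-$p$ subgroup of $\mathbb Z_p^\times$, $1\le d\le\aleph_0$ and $\varepsilon\in\{0,1\}$, with $\varepsilon=0$ unless $p=2$ and $-1\in\Gamma$. Each of them is realized by a countable admissible field of characteristic zero.*

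The field-theoretic input is due to Chipchakov. The first statement below is contained in [Ch1, Theorems 3.1 and 4.1], and the second in [Ch2, Theorem 1.2]. In the second, *quasilocal* means that all finite extensions are $\ell$-quasilocal for every prime $\ell$.

**(6.1)** Let $E$ be nonreal and $p$-quasilocal, with $E(p)\ne E$ and ${\rm Br}(E)_p\neq0$. Then ${\rm Br}(E)_p$ is divisible, and the index of each of its elements equals the exponent. Every extension $R$ of $E$ in $E(p)$ is $p$-quasilocal, and the restriction ${\rm Br}(E)_p\to{\rm Br}(R)_p$ is surjective. The field $R$ splits $\beta\in{\rm Br}(E)_p$ if and only if $[R:E]$ is infinite or divisible by the index of $\beta$.

**(6.2)** Let $E_0$ be a field, $\Lambda$ a divisible abelian torsion group, and $\Lambda_0$ a subgroup of ${\rm Br}(E_0)$ embeddable in $\Lambda$. Then there is a nonreal quasilocal extension $E$ of $E_0$ such that ${\rm Br}(E)\cong\Lambda$, $E_0$ is separably closed in $E$, $\Lambda_0$ injects into ${\rm Br}(E)$, and every finite group is a Galois group over $E$.

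Suppose that $[R:E]=n$ is finite in (6.1). Restriction to $R$ and multiplication by $n$ on ${\rm Br}(E)_p$ are both surjective and have the same kernel. Hence the corestriction ${\rm Br}(R)_p\to{\rm Br}(E)_p$ is bijective. We write $(a,x)$ for the class of the symbol algebra of degree $p$.

**Lemma 6.2.** *Let $E$ be admissible, let $a_1,\dots,a_n\in E^\times$ be independent modulo $E^{\times p}$, and let $\beta_1,\dots,\beta_n\in{\rm Br}(E)[p]$. Then there is $x\in E^\times$ with $(a_i,x)=\beta_i$ for all $i$.*

*Proof.* By bilinearity and symmetry in the indices, we may assume that $\beta_i=0$ for $i<n$. Put $R=E(a_1^{1/p},\dots,a_{n-1}^{1/p})$, and write $\beta_n={\rm cor}(\beta')$ with $\beta'\in{\rm Br}(R)[p]$. As $a_n\notin R^{\times p}$, statement (6.1) applied to $R$ shows that $R(a_n^{1/p})$ splits $\beta'$. Hence $\beta'=(a_n,y)$ for some $y\in R^\times$.

Let $x$ be the norm of $y$ in $E$. By the projection formula, $(a_i,x)={\rm cor}(a_i,y)$. This is $0$ for $i<n$ and $\beta_n$ for $i=n$. $\square$

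Let $E$ be admissible and put $G={\cal G}_E(p)$. The group $E(p)^\times/\mu$ is uniquely $p$-divisible, and $E(p)$ splits ${\rm Br}(E)_p$. Therefore
$$H^2(G,\mu)=H^2(G,E(p)^\times)={\rm Br}(E)_p.$$
By Kummer theory and Hilbert's Theorem 90, $H^1(G,\mu[p])=E^\times/E^{\times p}$ and $H^2(G,\mu[p])={\rm Br}(E)[p]$. In particular, $G$ has rank $\aleph_0$ and $r(G)=d(E)$.

**Lemma 6.3.** *The marked group $(G,\theta,{\rm id})$ is regular, for $\Gamma=\Gamma(E)$, $A=\mu$ and $\Lambda={\rm Br}(E)_p$.*

*Proof.* Condition (3.1) (a) holds because $H^2(G,\mu[p])$ injects into $H^2(G,\mu)$.

Let $\Delta$ be as in (3.1) (b). Since $\mu$ is divisible, (1.5) identifies ${\rm Ext}_\Delta(\mathbb F_p,\mu)$ with $H^1(\Delta,\mu[p])$. Inflation identifies the latter with a finite subgroup $V$ of $E^\times/E^{\times p}$. Up to sign, the map in (3.1) (b) becomes
$$E^\times/E^{\times p}\to{\rm Hom}(V,{\rm Br}(E)[p]),\qquad x\mapsto(\,\cdot\,,x).$$
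It is surjective by Lemma 6.2.

Now adjoin $m$ further independent classes to a basis of $V$. We may require $(\,\cdot\,,x)$ to vanish on $V$ and prescribe its values on the new classes. This gives at least $p^m$ elements of the kernel, for every $m$. $\square$

When $p=2$, let $\eta\colon\mathbb Z_2^\times\to\mathbb F_2$ be the character with kernel $1+4\mathbb Z_2$. Then $\eta\circ\theta$ is the Kummer class of $-1$.

**Lemma 6.4.** *Let $\Gamma$ be a pro-$p$ subgroup of $\mathbb Z_p^\times$, acting on $\mathbb Q_p/\mathbb Z_p$ by multiplication. Then $H^2(\Gamma,\mathbb Q_p/\mathbb Z_p)=0$ unless $p=2$ and $-1\in\Gamma$. In that case it has order $2$ and is generated by the image of $\eta\cup\eta$.*

*Proof.* Outside the exceptional case, $\Gamma$ is trivial or isomorphic to $\mathbb Z_p$, so ${\rm cd}(\Gamma)\le1$.

In the exceptional case, $\Gamma=\{\pm1\}\times\Gamma'$ with $\Gamma'=\Gamma\cap(1+4\mathbb Z_2)$. Put $A=\mathbb Q_2/\mathbb Z_2$. If $\Gamma'$ is nontrivial, with topological generator $u$, then $u-1$ is surjective on $A$. So in any case $H^i(\Gamma',A)=0$ for $i>0$, and $H^2(\Gamma,A)=H^2(\{\pm1\},A^{\Gamma'})$.

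The element $-1$ acts on $A^{\Gamma'}$ by inversion. Its fixed subgroup is $A[2]$ and its norm map is zero. Hence $H^2(\{\pm1\},A[2])\to H^2(\{\pm1\},A^{\Gamma'})$ is bijective, and the source is generated by $\eta\cup\eta$. $\square$

*Proof of Theorem 6.1.* (i) Put $G_i={\cal G}_{E_i}(p)$, with cyclotomic character $\theta_i$, and suppose that the invariants agree. Write $\Gamma=\Gamma(E_i)$ and identify both groups of roots of unity with $\mathbb Q_p/\mathbb Z_p$.

The groups ${\rm Br}(E_i)_p$ are divisible of the same rank, so every isomorphism between their $p$-torsion subgroups extends to an isomorphism between them. As $\varepsilon(E_1)=\varepsilon(E_2)$, we may therefore identify them so that, for $p=2$, the two classes $(-1,-1)$ coincide. By Lemma 6.4, the two inflation maps from $H^2(\Gamma,\mathbb Q_p/\mathbb Z_p)$ to this common group are then equal. Lemmas 6.3 and 3.3 give $G_1\cong G_2$.

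Conversely, suppose that $G_1=G_2=G$. Then $d(E_1)=r(G)=d(E_2)$. We claim that $\theta_1=\theta_2$. Otherwise there are $n\ge1$ and a nonzero $\chi\in H^1(G)$ such that
$$\theta_2\equiv\theta_1(1+p^n\chi)\pmod{p^{n+1}}.$$
For $i=1,2$, consider the exact sequence
$$0\to\mathbb F_p\to(\mathbb Z/p^{n+1})(\theta_i)\to(\mathbb Z/p^n)(\theta_1)\to0.$$
By Kummer theory over $E_i$, its connecting map $H^1(G,(\mathbb Z/p^n)(\theta_1))\to H^2(G)$ is zero. Evaluating on cocycles, one sees that the two connecting maps differ by $c\mapsto\chi\cup\bar c$, where $\bar c$ is the reduction of $c$ modulo $p$. Every element of $H^1(G)$ is such a reduction, so $\chi\cup H^1(G)=0$. This contradicts Lemma 6.2, since $d(E_1)>0$.

Thus $\theta_1=\theta_2$, and in particular $\Gamma(E_1)=\Gamma(E_2)$. For $p=2$, the class $(-1,-1)$ is the cup-square of $\eta\circ\theta_i$, so $\varepsilon(E_1)=\varepsilon(E_2)$.

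(ii) By Lemma 6.2, every element of ${\rm Br}(E)[p]$ has the form $(a,x)$ for a fixed $a$. Hence $d(E)\le\aleph_0$. The restriction on $\varepsilon(E)$ follows from Lemma 6.4.

Let now $(\Gamma,d,\varepsilon)$ be as in the statement. Let $k$ be the fixed field of $\Gamma$ in the extension of $\mathbb Q$ generated by the roots of unity of $p$-power order. It contains a primitive $p$-th root of unity. Let $\Lambda$ be the direct sum of $d$ copies of $\mathbb Q_p/\mathbb Z_p$, and choose $E_0$ and $\Lambda_0$ as follows.

- If $p>2$, put $E_0=k$ and $\Lambda_0=0$.
- If $p=2$ and $\varepsilon=0$, let $E_0$ be the function field over $k$ of the conic $X^2+Y^2+Z^2=0$, and put $\Lambda_0=0$.
- If $p=2$ and $\varepsilon=1$, then $k$ is real. Put $E_0=k$, and let $\Lambda_0$ be generated by $(-1,-1)_k$.

The field $E$ given by (6.2) is nonreal and $p$-quasilocal, and $k$ is algebraically closed in it. It has the prescribed invariants. Also, $E^\times/E^{\times p}$ is infinite, since every finite group is a Galois group over $E$.

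Finally, replace $E$ by a countable elementary subfield. This preserves nonreality, the $p$-quasilocal property, the infinitude of $E^\times/E^{\times p}$, and the invariants $\Gamma$ and $\varepsilon$, all of which are expressed by first-order sentences. It also preserves the existence of any given finite number of independent symbol classes. In both fields the symbol classes exhaust the $p$-torsion of the Brauer group, so $d$ is preserved as well. $\square$

**Remark 6.5.** When $d=d(E)$ is finite, $G={\cal G}_E(p)$ is one of the groups of Theorem 3.1, since the bijectivity of the corestriction gives $r(U)=d$ for all open $U$. Its dualizing module is $\mu^d$, on which $\Gamma(E)$ acts by scalars.

Indeed, choose an isomorphism $(f_1,\dots,f_d)\colon{\rm Br}(E)_p\to(\mathbb Q_p/\mathbb Z_p)^d$. By (1.3), the character $(\beta_i)\mapsto\sum f_i(\beta_i)$ of $H^2(G,\mu^d)$ defines a homomorphism $\mu^d\to I$. This is injective on the $p$-torsion, because the $f_i$ are independent on ${\rm Br}(E)[p]$. Its image is divisible and contains $I[p]$, so it equals $I$.

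We close with the consequence for absolute Galois groups.

**Corollary 6.6.** *Let $F$ be a countable nonreal quasilocal field of characteristic different from $p$. Let $G_p$ be a Sylow pro-$p$ subgroup of its absolute Galois group, with fixed field $F_p$, and suppose that $G_p$ has infinite rank. Then either $G_p$ is free of rank $\aleph_0$, or it is determined up to isomorphism by $\Gamma(F_p)$, $d(F_p)$ and $\varepsilon(F_p)$. In particular, such groups $G_p$ fall into countably many isomorphism classes.*

*Proof.* The field $F_p$ is countable and nonreal, contains a primitive $p$-th root of unity, and satisfies $G_p={\cal G}_{F_p}(p)$. It is quasilocal by [Ch1, Lemma 8.2]. If $d(F_p)=0$, then $G_p$ is free. Otherwise $F_p$ is admissible and Theorem 6.1 applies. The last assertion holds because $\mathbb Z_p^\times$ has only countably many closed subgroups. $\square$
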